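\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm i}
\newcommand{\KDE}{\mathsf{KDE}}
\newcommand{\OV}{\mathsf{OV}}
\newcommand{\poly}{\mathrm{poly}}

\title{The Quadratic-Time Threshold of Kernel Density Estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Batch Kernel Density Estimation (KDE) asks for the product of an $n\times n$ kernel matrix, specified by $2n$ points of $\R^m$, with a vector $u$, up to error $\eps\|u\|_1$ in each entry. For the Gaussian kernel on points at squared distance at most $B$, Alman and Guan (2024) proved quadratic lower bounds that come close to the known algorithms in low and in logarithmic dimension.

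We show that one quantity governs the problem in every dimension and at every scale. Put
\[
L=\log\frac1\eps,\qquad d=\left\lceil\frac{L}{\log(2+L/B)}\right\rceil,\qquad
\Phi=\min\left\{L,\ \log\binom{m+d}{d}\right\}.
\]
Known methods run in time $n^{1+o(1)}$ when $\Phi=o(\log n)$. We prove the following.
\begin{itemize}
\item If $\Phi=\omega(\log n)$, then Gaussian KDE requires time $n^{2-o(1)}$, assuming the Orthogonal Vectors Conjecture. In low dimension this removes a factor $(\log m)\,2^{O(\log^*n)}$ from the bound of Alman and Guan on $\log\log(1/\eps)$, and it applies to every $m=\omega(1)$.
\item If $\Phi=O(\log n)$ and $m=O(\log n)$, then Gaussian KDE can be solved in time $n^{2-\Omega(1)}$. This includes every inverse polynomial error at every scale.
\end{itemize}
So for $m=O(\log n)$ we determine where quadratic time begins. In higher dimension only the case $\Phi=\Theta(\log n)$ remains open. Similar results hold for the Rational Quadratic and $t$-Student kernels.
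\end{abstract}

\section{Introduction}

Kernel Density Estimation turns a finite sample into a function on $\R^m$ by placing a copy of a kernel at each sample point. Evaluating this function at many points is a basic step in nonparametric statistics, in kernel methods and in attention computation. We study radial kernels $f(\|x-y\|_2^2)$, and our main example is the Gaussian kernel $f(t)=e^{-t}$.

\begin{definition}[$\KDE_f(n,m,B,\eps)$]
The input consists of $u\in\R^n$ and points $x_1,\dots,x_n,\allowbreak y_1,\dots,y_n\in\R^m$ with $\|x_i-y_j\|_2^2\le B$ for all $i,j$. The task is to estimate each of the $n$ sums $\sum_j u_jf(\|x_i-y_j\|_2^2)$ to within $\eps\|u\|_1$.
\end{definition}

Throughout, $B\ge1$ and $\eps=2^{-L}$ for a positive integer $L$. We assume that $m$, $L$ and the bit lengths of the inputs are $n^{o(1)}$, so that direct summation takes time $n^{2+o(1)}$.

\subsection{Algorithms}

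\paragraph{Low dimension.} The Fast Multipole Method and the Fast Gauss Transform \cite{GR87,GS91} divide space into cells and expand the kernel on each pair of nearby cells. The cost per point is about $L^{O(m)}$.

\paragraph{Moderate dimension.} The polynomial method uses a single expansion. For $B\le L$, the degree needed to approximate $e^{-t}$ on $[0,B]$ is of order
\[
d=\left\lceil\frac{L}{\log(2+L/B)}\right\rceil,
\]
by the work of Aggarwal and Alman \cite{AA22}. The cost per point is $\binom{m+d}{d}^{O(1)}$.

\paragraph{High dimension.} Sampling and coresets \cite{PT20} give a cost per point that is polynomial in $1/\eps$. The same is true of the recent methods in \cite{Wag26,MSW26}.

\medskip
Together these algorithms take time $n^{1+o(1)}2^{O(\Phi)}$, where
\[
\Phi=\min\left\{L,\ \log\binom{m+d}{d}\right\}.
\]
Appendix~\ref{app:easy} gives the short argument. This bound is no better than direct summation once $\Phi$ exceeds a certain constant times $\log n$.

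\subsection{Lower bounds}

Backurs, Indyk and Schmidt \cite{BIS17} reduced Bichromatic Closest Pair to KDE for rapidly decaying kernels. The argument was sharpened in \cite{AA22}, where inverse polynomial error is shown to be hard when $m$ and $B$ are large multiples of $\log n$. Alman, Chu, Schild and Song \cite{ACSS20} handled other kernels by combining KDE calls at several scales, which recovers the number of pairs at each distance.

The closest work to ours is that of Alman and Guan \cite{AG24}, who analyzed this recovery much more precisely. They showed that for each $q>0$ there is a constant $C$ for which time $O(n^{2-q})$ is impossible in two ranges:
\begin{enumerate}
\item $m>C\log n$, $B$ is small, and $1/\eps>(Cm/B)^m$;
\item $C^{\log^*n}<m<O(\log n/\log\log n)$ and $\log L>\frac{\log n}{m}\cdot\log m\cdot C^{\log^*n}$.
\end{enumerate}
The second range is inherited from the lower bounds of Williams \cite{Wil18} and Chen \cite{Che20} for closest pair. Saha, Xu and Ye \cite{SXY26} have since extended those bounds to every dimension $m=\omega(1)$, using number fields with many split primes. Their encoding uses integers as large as $n^{O((\log m)/\sqrt m)}$. Recovering distances from it therefore asks for $\log L$ of order $(\log n)(\log m)/\sqrt m$, while the algorithms stop at $(\log n)/m$.

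The KDE lower bounds above were stated under the Strong Exponential Time Hypothesis (SETH). Two preprints of October 2026 give subexponential algorithms for $k$-SAT \cite{Cla26,OAI26}, so we do not use SETH. The earlier reductions pass through Orthogonal Vectors, and they remain valid under the weaker Orthogonal Vectors Conjecture (OVC). We know of no refutation of OVC, and it is our only hypothesis.

\subsection{Our contribution}

\begin{question}
For which $m$, $B$ and $\eps$ does Gaussian KDE have a truly subquadratic algorithm?
\end{question}

\paragraph{Gaussian kernel.} Our first theorem matches the bound $n^{1+o(1)}2^{O(\Phi)}$ up to a constant factor in $\Phi$, for all values of the parameters.

\begin{theorem}\label{thm:lower}
Assuming OVC, for every $q>0$ there is a constant $C$ such that, if $\Phi\ge C\log n$ for all large $n$, then Gaussian $\KDE(n,m,B,\eps)$ cannot be solved in time $O(n^{2-q})$.
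\end{theorem}

This leaves the range $\Phi=\Theta(\log n)$, where one might hope to prove quadratic hardness for a fixed constant $C$. Our second theorem rules this out in low and moderate dimension, which are the regimes of both main theorems of \cite{AG24}. It is unconditional.

\begin{theorem}\label{thm:upper}
For every $C$ there is $\delta>0$ such that, if $m\le C\log n$ and $\Phi\le C\log n$, then Gaussian $\KDE(n,m,B,\eps)$ can be solved by a randomized algorithm in time $O(n^{2-\delta})$.
\end{theorem}

Table~\ref{tab} evaluates $\Phi$ in three regimes. In low dimension we obtain the exact order of the threshold for $\log\log(1/\eps)$. In moderate dimension the answer depends only on $d$, for every fixed value of $m/\log n$. In high dimension every error $n^{-\omega(1)}$ is hard even for $B=1$, where \cite{AG24} needs error $n^{-\Omega(\log\log n)}$.

\begin{table}[ht]
\centering\small
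\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|c|c|c|c|}
\hline
Dimension & $n^{1+o(1)}$ (known) & $n^{2-\Omega(1)}$ (new) & needs $n^{2-o(1)}$ (new)\\\hline
$\omega(1)\le m\le\frac{\log n}{\log\log n}$ & $\log L=o\big(\frac{\log n}m\big)$ & $\log L=O\big(\frac{\log n}m\big)$ & $\log L=\omega\big(\frac{\log n}m\big)$\\\hline
$m=\Theta(\log n)$ & $d=o(\log n)$ & $d=O(\log n)$ & $d=\omega(\log n)$\\\hline
$m\ge(\log n)^{1+\Omega(1)}$ & $L=o(\log n)$ & open for $L=O(\log n)$ & $L=\omega(\log n)$\\\hline
\end{tabular}
\caption{The complexity of Gaussian KDE for any $B\ge1$, where $L=\log(1/\eps)$. The last column assumes OVC.}\label{tab}
\end{table}

\paragraph{Rational Quadratic kernel and $t$-Student kernel.} These are the kernels $f(t)=(1+t)^{-\sigma}$ and $f(t)=1/(1+t^\rho)$, for constants $\sigma,\rho\ge1$. As in \cite{AG24} we take $B=1$. For these kernels we define $\Phi$ using $d=L$.

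\begin{theorem}\label{thm:other}
Theorem~\ref{thm:lower} holds for the Rational Quadratic and $t$-Student kernels. Theorem~\ref{thm:upper} and the bound $n^{1+o(1)}2^{O(\Phi)}$ hold for the Rational Quadratic kernel, and for the $t$-Student kernel when $\rho$ is an integer.
\end{theorem}

\subsection{Techniques}

Both proofs go through the \emph{power sums} $\sum_ju_j\ip{x_i}{y_j}^D$.

\paragraph{Direction 1: Avoiding closest pair.} As in \cite{ACSS20,AG24}, we combine KDE calls at several scales. We use them to extract one power sum rather than a table of distances. The precision then depends on the degree $D$, and the number of distinct distances plays no role.

\paragraph{Direction 2: Frobenius powers.} Modulo $2$, the power $S^{2^b-1}$ is the product of the $b$ Frobenius images of $S$. We arrange that these images test $b$ different blocks of an Orthogonal Vectors instance. The aim is similar to that of reverse multiplication-friendly embeddings \cite{CCXY18}. Since we can afford polynomials of degree $2^{O(b)}$, a sum-of-squares argument in the style of Behrend suffices, and no number fields or algebraic curves are needed.

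\paragraph{Direction 3: Expanding around a sample.} The algorithm first handles the kernel $e^{\ii\ip a\varphi}$ in dimension $O(\log n)$. We estimate $\ip a\varphi$ from a sample of coordinates and take a Taylor expansion around the estimate. The result has low rank and is very accurate on all but an $n^{-\delta}$ fraction of the entries. Sampling coordinates and correcting near the estimate is the idea behind the probabilistic polynomials of Alman and Williams \cite{AW15}, who used it for Boolean vectors. The final step, grouping and rectangular matrix multiplication, follows \cite{Wil14,AWY15}.

\paragraph{Direction 4: Shortening the coordinates.} To apply this, we must reduce the points to $O(\log n)$ bits each. We do so by repeated reduction modulo small prime powers. This adapts the multipoint evaluation methods of Kedlaya and Umans \cite{KU11} and of Bhargava, Ghosh, Guo, Kumar and Umans \cite{BGGKU24}. We work with $\binom sk$ in place of $s^k$, which avoids a loss that grows with $m$.

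\subsection{Discussion}

\paragraph{What remains open.} We do not know whether Theorem~\ref{thm:upper} holds for $m=\omega(\log n)$. There a point has $\omega(\log n)$ bits even after reduction modulo $2$, and our algorithm does not apply. We also do not determine the exponent when $\Phi=\Theta(\log n)$. Our saving $\delta$ is extremely small.

\paragraph{The coreset bound.} Alman and Guan asked whether the running time $n/\eps$ is optimal for some positive definite kernel. For the Gaussian kernel in dimension $O(\log n)$ it is not, since Theorem~\ref{thm:upper} is subquadratic at $\eps=n^{-C}$ for every $C$.

\paragraph{Additive and relative error.} Softmax attention at arbitrary temperature calls for relative accuracy, and it behaves like maximum inner product search in low dimension \cite{GHSXY25,HC26}. Theorem~\ref{thm:upper} concerns additive error only.

\section{Preliminaries}

\subsection{Notation and assumptions}

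Logarithms are to base $2$. For a multi-index $\mu$ we use the usual notation $|\mu|$, $\mu!$ and $x^\mu$. The coefficient of a monomial $z^\mu$ in $P$ is $[z^\mu]P$. Algorithms run on a randomized word RAM, and we reduce their failure probability to $n^{-10}$ by taking medians of repeated runs. The parameters $m,B,L$ are functions of $n$ computable in time $n^{o(1)}$, and $n$ is large. Real numbers are evaluated to $n^{o(1)}$ bits.

If $s=\min\{m,d\}$ and $t=\max\{m,d\}$, then
\begin{equation}\label{eq:binom}
(1+t/s)^s\le\binom{m+d}{d}\le\min\{(6t/s)^s,\ 4^t\}.
\end{equation}
In particular, multiplying $m$ or $d$ by a constant changes $\log\binom{m+d}d$ by at most a constant factor.

\subsection{Orthogonal Vectors}

The problem $\OV(n,w)$ asks whether two given sets of $n$ vectors in $\{0,1\}^w$ contain a pair $x,y$, one from each set, with $\ip xy=0$.

\begin{conjecture}[OVC; see \cite{Wil05,AWY15}]
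For every $\delta>0$ there is $c\ge1$ such that no randomized algorithm solves $\OV(n,\lfloor c\log n\rfloor)$ in time $O(n^{2-\delta})$.
\end{conjecture}

\subsection{Tools from algebra and approximation}

\begin{theorem}[Coppersmith \cite{Cop82}; see also \cite{Wil14}]\label{thm:cop}
An $N\times N^{0.17}$ matrix and an $N^{0.17}\times N$ matrix with $\ell$-bit integer entries can be multiplied in time $N^{2+o(1)}\poly(\ell)$.
\end{theorem}

\begin{lemma}\label{lem:interp}
For $0\le D\le N$ there are nodes $z_0,\dots,z_N\in[-1,1]$ and weights $\gamma_\ell$ with $\sum_\ell|\gamma_\ell|\le3^{N+1}$ such that $[z^D]p=\sum_\ell\gamma_\ell\,p(z_\ell)$ for every polynomial $p$ of degree at most $N$.
\end{lemma}
\begin{proof}
Take the zeros of the Chebyshev polynomial $T_{N+1}$. By discrete orthogonality, the coefficient of $T_k$ in $p$ is a combination of the values $p(z_\ell)$ with total absolute weight at most $2$. The recurrence $T_{k+1}=2zT_k-T_{k-1}$ shows that the absolute values of the coefficients of $T_k$ sum to at most $3^k$. Finally, $\sum_{k\le N}2\cdot3^k\le3^{N+1}$.
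\end{proof}

The next lemma is the usual first step of the polynomial method.

\begin{lemma}\label{lem:poly}
Let $f$ be the Gaussian kernel with $B=O(L)$, or let $B=1$ and let $f$ be a Rational Quadratic kernel or a $t$-Student kernel with integer $\rho$. Then $\KDE_f(n,m,B,\eps)$ reduces, in time $n^{o(1)}$ per point, to computing exactly the sums $\sum_ju_j\ip{X_i}{Y_j}^k$ for all $i$ and all $k\le D$. Here $D=O(d)$, and the $u_j$ and the entries of $X_i,Y_j\in\Z^{m+2}$ are integers of $n^{o(1)}$ bits.
\end{lemma}
\begin{proof}
The kernel is $O(1)$-Lipschitz in $x-y$. So we may round the points and weights and clear denominators, at a cost of $\eps\|u\|_1/2$, keeping all squared distances at most $2B$. Since
\[
\|x-y\|_2^2=\ip{(x,\|x\|_2^2,1)}{(-2y,1,\|y\|_2^2)},
\]
it suffices to approximate $f$ on $[0,2B]$ within $\eps/4$ by a polynomial of degree $O(d)$.

For the Gaussian kernel, the first $k$ Taylor terms have error at most $(2eB/k)^k$. Put $\xi=2+L/B$. As $B=O(L)$, we have $d/B=\Omega(\xi/\log\xi)=\Omega(\sqrt\xi)$. For $k=Ad$ with $A$ a large constant, the error is thus at most $\xi^{-k/2}\le2^{-AL/2}$. The other kernels are analytic in a neighborhood of $[0,2]$, so their Chebyshev interpolants converge geometrically and degree $O(L)$ suffices.
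\end{proof}

\section{Main reduction from OV}

The reduction depends on the kernel only through the following quantity.

\begin{definition}\label{def:cost}
The kernel $f$ on $[0,B]$ has \emph{extraction cost} at most $\psi$ in degree $D\ge1$ if we can compute $0<T\le t_0$, with $t_0+T\le3B/4$, such that
\begin{itemize}
\item $G(z)=f(t_0+Tz)$ extends analytically to $|z|\le8$, where $|G|\le M$ for some $M\ge1$;
\item its Taylor coefficient $c_D=[z^D]G$ satisfies $D+\log(M/|c_D|)\le\psi$.
\end{itemize}
\end{definition}

\begin{theorem}\label{thm:reduction}
There is an absolute constant $A_0$ with the following property. Let $g,b,\kappa$ be positive integers and $D=g(2^b-1)$. Suppose that $f$ has extraction cost at most $\psi$ in degree $D$, and that
\[
m\ge2^{\kappa+2}g,\qquad L\ge A_0\big(\psi+D(\kappa+\log b)+\log n\big).
\]
Then $\OV(n,gb\kappa)$ can be solved with $2^{15gb}n^{o(1)}$ calls to $\KDE_f(n,m,B,\eps)$ and $2^{15gb}n^{1+o(1)}$ additional time.
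\end{theorem}

We first pass from KDE to power sums, and then from power sums to orthogonality.

\subsection{Extracting a power sum}

\begin{lemma}\label{lem:extract}
Suppose that $f$ has extraction cost at most $\psi$ in degree $D$. Let $0<\theta<1$ and $N=\lceil\psi+\log(1/\theta)\rceil$, and assume $L\ge3N+4$. Given $u\in\R^n$ and points $X_i,Y_j$ in the unit ball of $\R^{m-2}$, we can estimate all the sums $\sum_ju_j\ip{X_i}{Y_j}^D$ to within $\theta\|u\|_1$, using $N+1$ calls to $\KDE_f(n,m,B,\eps)$.
\end{lemma}
\begin{proof}
For $z\in[-1,1]$ put $X_i^z=-(Tz/t_0)X_i$ and
\[
x_i=\sqrt{t_0/2}\,\Big(X_i^z,\sqrt{1-\|X_i^z\|_2^2},\,0\Big),\qquad
y_j=\sqrt{t_0/2}\,\Big(Y_j,\,0,\sqrt{1-\|Y_j\|_2^2}\Big).
\]
Then $\|x_i-y_j\|_2^2=t_0+Tz\ip{X_i}{Y_j}\le3B/4$. So one call estimates $\sum_ju_jG(z\ip{X_i}{Y_j})$ for all $i$.

By Cauchy's inequality, $|[z^k]G|\le M8^{-k}$. For $|s|\le1$, the function $z\mapsto G(zs)$ therefore differs on $[-1,1]$ from its Taylor polynomial of degree $N$ by at most $M8^{-N}/7$. Since $N\ge D$, Lemma~\ref{lem:interp} gives
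\[
\Big|\sum_\ell\gamma_\ell\,G(z_\ell s)-c_Ds^D\Big|\le3^{N+1}M8^{-N}/7\le M2^{-N}/2 .
\]
We make one call for each $z_\ell$, combine the answers with the weights $\gamma_\ell$, and divide by $c_D$. As $M/|c_D|\le2^N\theta$, the error is at most
\[
\frac{M2^{-N}/2+3^{N+1}\eps}{|c_D|}\,\|u\|_1\le\Big(\frac12+3\cdot6^N\eps\Big)\theta\|u\|_1\le\frac34\theta\|u\|_1 .
\]
The remaining quarter covers rounding all quantities to $O(L+\log m)$ bits.
\end{proof}

\subsection{A product of inner products as one coefficient}

\begin{lemma}\label{lem:frob}
Let $\alpha_t,\beta_t\in\Z^K$ for $0\le t<b$. Define
\[
X=\sum_{t<b}\alpha_t\,z_1^{2^t}z_2^{4^t},\qquad Y=\sum_{t<b}\beta_t\,z_3^{2^t}z_4^{4^t},\qquad S=\ip XY\in\Z[z_1,\dots,z_4].
\]
Let $z^\mu=(z_1z_3)^{p}(z_2z_4)^{p'}$, where $p=\sum_{t<b}4^t$ and $p'=\sum_{t<b}8^t$. Then
\[
[z^\mu]\,S^{2^b-1}\equiv\prod_{t<b}\ip{\alpha_t}{\beta_t}\pmod 2 .
\]
\end{lemma}
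\begin{proof}
Modulo $2$ we have $S^{2^b-1}\equiv\prod_{t<b}S(z_1^{2^t},\dots,z_4^{2^t})$. The terms of this product are indexed by two maps $\pi,\pi'$ from $\{0,\dots,b-1\}$ to itself. The term of $(\pi,\pi')$ has coefficient $\prod_t\ip{\alpha_{\pi(t)}}{\beta_{\pi'(t)}}$. Its exponents in $z_1$ and $z_2$ are $\sum_t2^{t+\pi(t)}$ and $\sum_t2^{t+2\pi(t)}$.

Suppose that these exponents are $p$ and $p'$. Each of $p,p'$ has $b$ ones in binary, so its binary expansion is the only way to write it as a sum of $b$ powers of two. Hence the numbers $t+\pi(t)$ are a rearrangement of the numbers $2t$, and the numbers $t+2\pi(t)$ are a rearrangement of the numbers $3t$. It follows that
\[
\sum_t(t-\pi(t))^2=\sum_t\Big[(t+2\pi(t))^2-3(t+\pi(t))^2+3t^2\Big]=(9-12+3)\sum_tt^2=0 .
\]
So $\pi$ is the identity. The variables $z_3,z_4$ give the same conclusion for $\pi'$. Conversely, the pair of identity maps does produce $z^\mu$.
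\end{proof}

\begin{lemma}\label{lem:decomp}
Let $K=2^\kappa$ and $D=g(2^b-1)$. There are $(2D+1)2^{15gb}$ real numbers $c_\nu$, and explicit maps $X_\nu,Y_\nu$ from $\{0,1\}^{gb\kappa}$ to the unit ball of $\R^{2gK}$, such that
\[
E(x,y)=\sum_\nu c_\nu\ip{X_\nu(x)}{Y_\nu(y)}^D
\]
is always an integer, and is odd exactly when $\ip xy=0$. Moreover, $\sum_\nu|c_\nu|\le(2eb^2\sqrt K)^D$.
\end{lemma}
\begin{proof}
Divide the coordinates into $g$ groups, each consisting of $b$ blocks of $\kappa$ bits. Index the coordinates of $\Z^K$ by $\{0,1\}^\kappa$. Encode a block of $x$ by the corresponding basis vector $\alpha$. Encode a block of $y$ by the indicator vector $\beta$ of all strings orthogonal to it. Then $\ip\alpha\beta$ is $1$ if the two blocks are orthogonal and $0$ otherwise.

For each group $a\in[g]$, form $X_a,Y_a,S_a$ as in Lemma~\ref{lem:frob}, in four variables $z_a$ belonging to that group. Put $D_0=2^b-1$ and
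\[
E(x,y)=\prod_{a=1}^g[z_a^\mu]S_a^{D_0}.
\]
By Lemma~\ref{lem:frob}, this integer has the required parity. Introduce further variables $\lambda_a$ and let $Z=\sum_a\lambda_aS_a$. The coefficient of $\mathfrak m=\prod_a\lambda_a^{D_0}z_a^\mu$ in $Z^D$ is $(D!/D_0!^g)\,E(x,y)$.

This coefficient is the average of $Z^D/\mathfrak m$ as all $5g$ variables range over the $8^b$-th roots of unity. Indeed, a monomial of $Z^D$ survives the average only if its exponents are congruent to those of $\mathfrak m$ modulo $8^b$. Its exponents in the $\lambda_a$ are then at least $D_0$ and sum to $gD_0$, so they all equal $D_0$. Its other exponents are then at most $D_04^{b-1}<8^b$, so it equals $\mathfrak m$.

To obtain real vectors we use the identity
\[
Z^D=\frac{2^D}{2D+1}\sum_{\xi^{2D+1}=1}\xi^{-D}\big(\mathrm{Re}\,\xi Z\big)^D,
\]
which follows by expanding $(\xi Z+\overline{\xi Z})^D$. At roots of unity, $\|X_a\|_2\le b$ and $\|Y_a\|_2\le b\sqrt K$. So $\mathrm{Re}\,\xi Z$ is the inner product of two vectors in $\R^{2gK}$. The first depends only on $x$ and has norm at most $b\sqrt g$. The second depends only on $y$ and has norm at most $b\sqrt{gK}$.

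Divide the vectors by these bounds, and take real parts of the resulting coefficients. This gives the stated number of terms, and
\[
\sum_\nu|c_\nu|\le(2gb^2\sqrt K)^D\,\frac{D_0!^g}{D!}\le(2gb^2\sqrt K)^D\Big(\frac{eD_0}{D}\Big)^D=(2eb^2\sqrt K)^D.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
Choose $u\in\{0,1\}^n$ uniformly at random. Apply Lemma~\ref{lem:extract} to each term of Lemma~\ref{lem:decomp}, with $1/\theta=3n(2eb^2\sqrt K)^D$. The hypothesis on $m$ gives $m\ge2gK+2$, and the hypothesis on $L$ gives $L\ge3N+4$. We obtain each integer $\sum_ju_jE(x_i,y_j)$ to within $1/3$, and hence exactly.

This integer is even if $x_i$ has no orthogonal partner. Otherwise it is odd with probability $1/2$. Three independent trials therefore decide the instance. Since $D,N\le L=n^{o(1)}$, the costs are as claimed.
\end{proof}

\subsection{Choosing the parameters}

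\begin{theorem}\label{thm:general}
Let $d=d(n)\le L$ tend to infinity, and suppose that $f$ has extraction cost $O(DL/d)$ in every degree $D\le d$. Assuming OVC, for every $q>0$ there is $C$ such that $\KDE_f(n,m,B,\eps)$ cannot be solved in time $O(n^{2-q})$ when $L\ge C\log n$ and $\binom{m+d}d\ge n^C$. The constant $C$ depends only on $q$ and on the constant in the cost bound.
\end{theorem}
\begin{proof}
We may assume $q\le1$. Take $c$ from OVC with $\delta=q/2$, and let $w=\lfloor c\log n\rfloor$. For a suitable constant $A\ge48$, Theorem~\ref{thm:reduction} applies whenever $C\ge A$ and
\begin{equation}\label{eq:cond}
2^{\kappa+2}g\le m,\qquad AD\le d,\qquad AD(\kappa+\log b)\le L.
\end{equation}
Fix an integer $\kappa_0\ge120c/q$ with $A\kappa_02^{-\kappa_0}\le1/6$, and put $g_0=\lceil w/\kappa_0\rceil$. We take $C$ large in terms of $A$, $c$ and $\kappa_0$.

We will satisfy \eqref{eq:cond} with $gb\kappa\ge w$ and $gb\le2g_0$. Then $2^{15gb}=O(n^{q/4})$. After padding the vectors with zeros, an $O(n^{2-q})$ algorithm for KDE would solve $\OV(n,w)$ in time $O(n^{2-q/2})$, contrary to OVC.

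\emph{Case 1: $m\ge d$.} By \eqref{eq:binom}, $m\ge\frac C2\log n$ and $m\ge d\,n^{C/d}/6$. Choose
\[
b=1,\qquad g=\min\{g_0,\lfloor d/A\rfloor\},\qquad\kappa=\lceil w/g\rceil.
\]
Then $D=g\le d/A$ and $AD\kappa\le2Aw\le L$. It remains to check the dimension. If $g=g_0$, then $\kappa\le\kappa_0$ and $2^{\kappa+2}g\le2^{\kappa_0+2}w\le m$. Otherwise $g\ge d/(2A)$, so
\[
2^{\kappa+2}g\le(8d/A)\,2^{2Aw/d}\le d\,n^{C/d}/6\le m.
\]

\emph{Case 2: $m<d$.} Now $d\ge\frac C2\log n$ and $d\ge m\,n^{C/m}/6$. Since $d=n^{o(1)}$, the second inequality shows that $m$ exceeds any given constant for large $n$. Choose
\[
\kappa=\kappa_0,\qquad g=\min\{g_0,\lfloor m/2^{\kappa+2}\rfloor\},\qquad b=\lceil w/(g\kappa)\rceil.
\]
The dimension condition holds, and $gb\le w/\kappa+g\le2g_0$. We have $D(\kappa+\log b)\le\kappa g4^b$ and $d\le L$, so it suffices to show that $A\kappa g4^b\le d$. If $g=g_0$, then $b=1$ and $4A\kappa g_0\le\frac C2\log n\le d$. Otherwise $g\ge m/2^{\kappa+3}$, so $b\le2^{\kappa+3}w/m+1$ and
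\[
A\kappa g4^b\le A\kappa2^{-\kappa}\,m\,2^{2^{\kappa+4}w/m}\le m\,n^{C/m}/6\le d.\qedhere
\]
\end{proof}

\section{Calculation of the extraction cost}

\subsection{Gaussian kernel}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Take $t_0=T=\min\{B,D\}/4$ in Definition~\ref{def:cost}. Then $G(z)=e^{-T-Tz}$, so we may take $M=e^{7T}$, and $|c_D|=e^{-T}T^D/D!$. Hence
\[
M/|c_D|\le e^{2D}\big(4\max\{1,D/B\}\big)^D .
\]
For $D\le d\le L$, the extraction cost is thus $O(D\log(2+L/B))=O(DL/d)$. Also, $B\ge1$ and $L\ge\log n$ give $d\ge L/\log(2+L)\to\infty$. Theorem~\ref{thm:general} now applies.
\end{proof}

\subsection{Rational Quadratic kernel and $t$-Student kernel}

The lower bounds in Theorem~\ref{thm:other} follow from Theorem~\ref{thm:general}, with $d=L$, and the next lemma.

\begin{lemma}
For $B=1$, both kernels have extraction cost $O(D)$ in every degree $D$.
\end{lemma}
\begin{proof}
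For $f(t)=(1+t)^{-\sigma}$, take $t_0=1/2$, $T=1/32$ and $M=1$. Then
\[
|c_D|=\binom{\sigma+D-1}{D}(3/2)^{-\sigma}48^{-D}\ge2^{-O(D)}.
\]

Next let $f(t)=1/(1+t^\rho)$ with $\rho$ an integer. Expanding $f(t+h)$ as a geometric series in $(t+h)^\rho-t^\rho$ shows that
\[
f^{(D)}(t)/D!=P(t)/(1+t^\rho)^{D+1},
\]
where $P\in\Z[t]$ has degree at most $\rho D$. It is nonzero because $f$ is not a polynomial. Its leading coefficient is at least $1$ in absolute value. By Chebyshev's theorem, $|P(t_0)|\ge16^{-\deg P}$ at one of the $\deg P+1$ Chebyshev extremal points $t_0$ of $[1/4,1/2]$. Take this $t_0$, with $T=1/64$ and $M=3$. Then $|c_D|\ge2^{-O(D)}$.

Finally, let $\rho$ be a non-integer. Take $t_0\le1/4$, $T=t_0/16$ and $M=2$. On $|z|\le8$ we have $G(z)=1-t_0^\rho(1+z/16)^\rho+O(t_0^{2\rho})$. By Cauchy's inequality,
\[
c_D=-t_0^\rho\binom\rho D16^{-D}+O(t_0^{2\rho}).
\]
Here $|\binom\rho D|=\Theta(D^{-\rho-1})$. Choosing $t_0=2^{-AD}$ for a large constant $A$ makes the first term dominate, and gives $|c_D|\ge2^{-O(D)}$.
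\end{proof}

\section{Upper bound: subquadratic time}

The main result of this section is an exact algorithm for power sums.

\begin{theorem}\label{thm:power}
For every $C$ there is $\delta>0$ with the following property. Suppose that $m\le C\log n$, $\binom{m+D}{m}\le n^C$ and $D=n^{o(1)}$. Given $x_i,y_j\in\Z^m$ and $u_j\in\Z$ with entries of $n^{o(1)}$ bits, all the sums $\sum_ju_j\ip{x_i}{y_j}^k$ with $i\le n$ and $k\le D$ can be computed in randomized time $O(n^{2-\delta})$.
\end{theorem}

The proof is recursive and needs weights that depend on both $i$ and $j$. A \emph{weight matrix of width $\nu$} is a matrix $W=UV^{\mathsf T}$, given by factors $U,V\in\Z^{n\times\nu}$ with entries of $n^{o(1)}$ bits. It is \emph{binary} if $U$ and $V$ have entries in $\{0,1\}$. If the entries have $\ell$ bits, then separating signs and binary digits writes $W$ as an integer combination of $4\ell^2$ binary weight matrices of the same width.

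\subsection{Sums of phases}

\begin{lemma}\label{lem:phase}
For every $C\ge1$ there is $\delta>0$ with the following property. Let $w=\lceil C\log n\rceil$. Suppose we are given $a_i\in\{0,\pm1\}^w$, $\varphi_j\in[-\pi,\pi]^w$ and a binary weight matrix $W$ of width at most $n^{0.05}$. Then all the sums $\sum_jW_{ij}e^{\ii\ip{a_i}{\varphi_j}}$ can be estimated to within $1/3$ in time $n^{2-\delta+o(1)}$, with high probability.
\end{lemma}
\begin{proof}
Choose a constant $\beta>0$ so small that $k=\lceil\beta w\rceil$ satisfies $\binom{w+k}{k}\le n^{0.03}$. Put $\eta=(\beta/e)2^{-3/\beta}$. For real $z$ with $|z|\le\eta w$,
\begin{equation}\label{eq:taylor}
\Big|e^{\ii z}-\sum_{\ell<k}\frac{(\ii z)^\ell}{\ell!}\Big|\le\Big(\frac{e|z|}{k}\Big)^k\le2^{-3w}\le n^{-3}.
\end{equation}

Sample $p=\lfloor0.01\log n\rfloor$ indices $t_1,\dots,t_p\in[w]$ independently and uniformly. Use the same sample for all $i$, and put
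\[
\hat a_i=\frac wp\sum_{\ell=1}^pa_i[t_\ell]\,\mathbf e_{t_\ell},
\]
where $\mathbf e_t$ is the $t$-th basis vector. For fixed $i$ and $j$, the number $\ip{\hat a_i}{\varphi_j}/w$ is an average of $p$ independent variables in $[-\pi,\pi]$ with mean $\ip{a_i}{\varphi_j}/w$. By Hoeffding's inequality, there is a constant $0<\delta\le0.1$ such that
\begin{equation}\label{eq:hoeff}
\Pr\big[\,|\ip{a_i-\hat a_i}{\varphi_j}|>\eta w\,\big]\le2e^{-p\eta^2/(2\pi^2)}\le n^{-\delta}/10 .
\end{equation}

Define
\[
\widetilde K_{ij}=W_{ij}\,e^{\ii\ip{\hat a_i}{\varphi_j}}\sum_{|\mu|<k}\frac{\ii^{|\mu|}}{\mu!}(a_i-\hat a_i)^\mu\varphi_j^\mu .
\]
The inner sum is the Taylor polynomial of \eqref{eq:taylor} at $z=\ip{a_i-\hat a_i}{\varphi_j}$. Outside the event in \eqref{eq:hoeff}, $\widetilde K_{ij}$ is therefore within $n^{-2.95}$ of $W_{ij}e^{\ii\ip{a_i}{\varphi_j}}$.

The vector $\hat a_i$ takes at most $3^p\le n^{0.02}$ values. So $\widetilde K$ has an explicit factorization with inner dimension at most $n^{0.02+0.03+0.05}=n^{0.1}$. The inner index consists of a value of $\hat a_i$, a multi-index $\mu$, and a column of $U$.

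Divide the columns of $\widetilde K$ into $N=O(n^{1-\delta})$ groups of size at most $n^\delta$, and add up the columns of the right factor within each group. The sums of all rows of $\widetilde K$ over all groups are then the entries of one $n\times n^{0.1}\times N$ matrix product. We round the factors to $\poly(\log n)$ bits and apply Theorem~\ref{thm:cop} to $O(n^\delta)$ blocks of $N$ rows. This takes time $n^{2-\delta+o(1)}$.

By \eqref{eq:hoeff} and a union bound, each group sum is within $n^{-2}$ of its true value with probability at least $0.9$. Repeat with $O(\log n)$ independent samples. For each row and each group, take the medians of the real and imaginary parts. With high probability all the results are within $2n^{-2}$ of the true values, and summing over the groups finishes the proof.
\end{proof}

\subsection{Points with few bits}

\begin{lemma}\label{lem:hist}
For every $C\ge1$ there is $\delta>0$ with the following property. Let $x_i,y_j\in\Z^m$ have entries of absolute value at most $2^h$, where $m(h+1)\le C\log n$ and $2^h=n^{o(1)}$. Let $W$ be a weight matrix of width at most $n^{0.05}$. Then the numbers
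\[
H_i(s)=\sum_{j:\ \ip{x_i}{y_j}=s}W_{ij}\qquad(i\le n,\ |s|\le m4^h)
\]
can be computed exactly in time $n^{2-\delta+o(1)}$, with high probability.
\end{lemma}
\begin{proof}
We may assume that $W$ is binary. Write $x_i[t]=\sum_{\ell=0}^h2^\ell a_i[t,\ell]$ with $a_i[t,\ell]\in\{0,\pm1\}$. For $\theta\in\R$, let $\varphi_j[t,\ell]\in[-\pi,\pi]$ be congruent to $\theta2^\ell y_j[t]$ modulo $2\pi$. Then
\[
e^{\ii\theta\ip{x_i}{y_j}}=e^{\ii\ip{a_i}{\varphi_j}} .
\]
After padding with zeros, Lemma~\ref{lem:phase} estimates $\sum_sH_i(s)e^{\ii\theta s}$ to within $1/3$. Do this for the $J=2m4^h+1=n^{o(1)}$ multiples of $2\pi/J$ in $[0,2\pi)$. The inverse Fourier transform gives each integer $H_i(s)$ to within $1/3$, and we round.
\end{proof}

\subsection{Points with many bits}

For an integer $s$ of either sign, $\binom sk$ denotes the integer $[\tau^k](1+\tau)^s$. Let $\mathsf P(h,\nu)$ be the following problem. The input consists of $x_i,y_j\in\Z^m$ with entries of absolute value at most $2^h$, and a weight matrix $W$ of width at most $\nu$. The output is
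\[
F_i(\tau)=\sum_jW_{ij}(1+\tau)^{\ip{x_i}{y_j}}\ \bmod\ \tau^{D+1}\qquad(i\le n).
\]
The polynomials $\binom sk$ with $k\le D$ span all polynomials in $s$ of degree at most $D$. So Theorem~\ref{thm:power} reduces to $\mathsf P(h,1)$ with $h=n^{o(1)}$ and $W_{ij}=u_j$.

Put $r=\lceil(m+D+\log n)/m\rceil$. Then $r=n^{o(1)}$, and $m$, $D$ and $\log n$ are all at most $mr$. Since $(1+D/m)^m\le\binom{m+D}m\le n^C$, we also have
\begin{equation}\label{eq:r}
m\log r\le m+m\log\Big(1+\frac Dm\Big)+m\log\Big(1+\frac{\log n}m\Big)\le(2C+2)\log n .
\end{equation}

\begin{lemma}\label{lem:step}
Let $\nu\le n$, and let $h>4\log r+h_0$ for a sufficiently large constant $h_0$. Put $Q=16rh^2$. An instance of $\mathsf P(h,\nu)$ with binary $W$ reduces to at most $Q(m+1)$ instances of $\mathsf P(h',\nu')$, where
\[
h'=\lceil\log Q\rceil,\qquad\log(\nu'/\nu)\le\frac{2m}h\log\big(e(h+1)\big).
\]
The new factors have entries of $O(m(h+\log m))$ bits. For $h=n^{o(1)}$, the reduction takes time $n^{1+o(1)}\nu'$.
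\end{lemma}
\begin{proof}
For $|s|\le m4^h$ and $k\le D\le mr$,
\[
\Big|\binom sk\Big|\le\binom{m4^h+mr}{mr}\le\big(e(4^h+1)\big)^{mr}\le2^{(2h+2)mr}.
\]
Also $\sum_jW_{ij}\le n^2\le2^{2mr}$. So the coefficients of $F_i$ have absolute value at most $2^{6hmr}$.

Let $E=\lceil m/h\rceil$. By the prime number theorem, the product of the primes $p\in(Q/2,Q]$ is at least $2^{Q/2}$, since $Q$ is large. The product of the powers $p^E$ is then at least $2^{8hmr}$. By the Chinese remainder theorem, it suffices to compute $F_i$ modulo $p^E$ for each of these primes.

Fix $p$. Write $x_i=\tilde x_i+px_i'$ and $y_j=\tilde y_j+py_j'$, where $\tilde x_i$ and $\tilde y_j$ have entries in $[0,p)$. Then
\[
\ip{x_i}{y_j}=\ip{\tilde x_i}{\tilde y_j}+p\,s'_{ij},\qquad s'_{ij}=\ip{(x_i',\tilde x_i)}{(y_j,y_j')}.
\]
Let $P(\tau)=(1+\tau)^p-1$, so that $(1+\tau)^{ps'}=\sum_{\ell\ge0}\binom{s'}{\ell}P^\ell$ in $\Z[[\tau]]$. Since $P\equiv\tau^p\pmod p$, the power $P^\ell$ vanishes modulo $(p^E,\tau^{D+1})$ as soon as $\ell>E-1+D/p$. Moreover,
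\[
E-1+\frac Dp\le\frac mh+\frac m{8h^2}\le\frac{2m}h .
\]
Therefore
\[
F_i\equiv\sum_{\ell\le2m/h}P^\ell\sum_jW_{ij}\binom{s'_{ij}}{\ell}(1+\tau)^{\ip{\tilde x_i}{\tilde y_j}}\pmod{(p^E,\tau^{D+1})}.
\]

Now $\ell!\binom{s'}\ell$ is an integer polynomial of degree $\ell$ in $s'$, and $s'_{ij}$ is an inner product in dimension $2m$. Expanding into monomials shows that $W_{ij}\,\ell!\binom{s'_{ij}}\ell$ is a weight matrix of width at most $\nu\binom{2m+\ell}{\ell}$, with factors of the stated bit length. For $\ell\le2m/h$ we have $\binom{2m+\ell}\ell\le(e(h+1))^{2m/h}$. So one instance of $\mathsf P(h',\nu')$, followed by exact division by $\ell!$, gives each inner sum over $j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:power}]
Start from $\mathsf P(h,1)$. As long as $h>4\log r+h_0$, split $W$ into binary matrices and apply Lemma~\ref{lem:step}. We choose the constant $h_0$ large in terms of $C$.

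\emph{Width.} Each step gives $h'\le\log r+2\log h+5\le h/2$. The values of $h$ at which a step is taken thus decrease geometrically and exceed $h_0$. So the width always satisfies
\[
\log\nu\le\sum_{t\ge0}\frac{2m}{2^th_0}\log\big(e(2^th_0+1)\big)=O\Big(\frac{m\log h_0}{h_0}\Big).
\]
Since $m\le C\log n$, this is at most $0.05\log n$ when $h_0$ is large enough.

\emph{Number of instances.} If $h\le r$, then $h'\le3\log r+5$ and the step is the last one. Otherwise $h'\le3\log h+5$. So the recursion has depth $O(\log^*n)$. Each step multiplies the number of instances by a polynomial in $\log n$, $r$, $h$ and the bit length of the current factors, which is $n^{o(1)}$.

After the first step $h=O(\log n)$, and after the second step the factors have $\poly(\log n)$ bits. In every step but the last, $r<h$. So all but three steps contribute only a factor $\poly(\log n)$. The total number of instances is $n^{o(1)}(\log n)^{O(\log^*n)}=n^{o(1)}$.

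\emph{Final instances.} These have $2^h\le2^{h_0}r^4=n^{o(1)}$. By \eqref{eq:r}, they also have $m(h+1)\le C'\log n$, with $C'$ depending only on $C$. Lemma~\ref{lem:hist} computes their histograms, and $F_i=\sum_sH_i(s)(1+\tau)^s$. The total time is $n^{2-\delta+o(1)}$, and we decrease $\delta$ to absorb the last term of the exponent.
\end{proof}

\subsection{Subquadratic KDE}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
If $L\le C\log n$, then $\binom{m+d}d\le2^{m+d}\le n^{2C}$.. Otherwise $\binom{m+d}d\le n^C$ by the definition of $\Phi$. When $B=O(L)$, the result now follows from Lemma~\ref{lem:poly}, inequality \eqref{eq:binom} and Theorem~\ref{thm:power}. The same argument proves the subquadratic bounds in Theorem~\ref{thm:other}.

Suppose that $B>L$, so that $d\le L\le2d$. Put $\Delta=2\sqrt L$. Dropping any set of pairs at distance more than $\Delta$ costs at most $e^{-4L}\|u\|_1\le\eps\|u\|_1/2$ in each sum.

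Sample $O(\sqrt n\log n)$ \emph{centers} uniformly from the points $y_j$. Assign each $x_i$ to a center within distance $16\Delta$, if there is one. This takes time $n^{1.5+o(1)}$. With high probability, every unassigned $x_i$ has fewer than $\sqrt n$ points $y_j$ within distance $16\Delta$.

\emph{Assigned points.} For each center, take the $x_i$ assigned to it and the $y_j$ within distance $17\Delta$ of it. Cut both sets into blocks of size $\lceil\sqrt n\rceil$, padding with repeated points and zero weights. This gives $O(n\log n)$ pairs of blocks in total. Each pair is an instance with squared distances at most $(33\Delta)^2=O(L)$, and it satisfies the hypotheses above with a larger constant $C$. Solve each to error $\eps/2$ in time $O(n^{1-\delta/2})$. For a fixed $x_i$ the blocks of weights are disjoint, so these errors sum to at most $\eps\|u\|_1/2$.

\emph{Unassigned points.} We list their neighbors by locality-sensitive hashing \cite{DIIM04}. Hash $x$ to $\lfloor(\ip vx+\zeta)/(4\Delta)\rfloor$, where $v$ is a standard Gaussian vector and $\zeta$ is uniform in $[0,4\Delta)$. Two points at distance at most $\Delta$ are separated with probability at most $\mathbb E|\ip v{x-y}|/(4\Delta)\le1/4$. Two points at distance at least $16\Delta$ collide with probability at most $\Pr[|\ip v{x-y}|\le4\Delta]\le1/4$.

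Build a table from $\lceil(\log n)/4\rceil$ independent hashes. A pair at distance at most $\Delta$ collides in it with probability at least $n^{-0.11}$. Each unassigned point has at most $2\sqrt n$ collisions in expectation. So $O(n^{0.11}\log n)$ tables find all the required pairs with high probability, in expected time $n^{1.61+o(1)}$. We sum the kernel directly over the distinct pairs found. By Markov's inequality, we may abort this step after time $n^{1.7}$.
\end{proof}

\appendix
\section{Upper bound: almost linear time}\label{app:easy}

This appendix combines known algorithms \cite{GS91,AA22} to obtain the bound quoted in the introduction.

\begin{proposition}
For the Gaussian kernel, the Rational Quadratic kernel, and the $t$-Student kernel with integer $\rho$, KDE can be solved in randomized time $n^{1+o(1)}2^{O(\Phi)}$.
\end{proposition}
\begin{proof}
Sample $O(\eps^{-2}\log n)$ indices $j$ with probabilities proportional to $|u_j|$. By Hoeffding's inequality, this estimates all the sums in time $n^{1+o(1)}2^{O(L)}$. So we may assume that $\Phi=\log\binom{m+d}d$.

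Whenever Lemma~\ref{lem:poly} applies, expand the power sums into their $\binom{m+2+D}{D}=2^{O(\Phi)}$ monomials. Sum each monomial over $j$ once, and then evaluate at every $X_i$. This costs $n^{o(1)}2^{O(\Phi)}$ per point.

The remaining case is the Gaussian kernel with $B>L$, where $d\le L\le2d$. If $m\ge d$, then $\Phi\ge d\ge L/2$ and sampling suffices. If $m<d$, then $\Phi\ge m$. Partition space into cubes of side $\sqrt{L/m}$, and ignore pairs of cubes at distance more than $2\sqrt L$. The cubes paired with a given cube lie in a ball of radius $4\sqrt L$, so by comparing volumes there are $2^{O(m)}$ of them. Each pair of cubes is an instance with $B=O(L)$, which we solve as in the previous paragraph. Every point takes part in $2^{O(m)}\le2^{O(\Phi)}$ of these instances.
\end{proof}

\end{document}
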